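\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\ind{{\bf 1}}
\def\eqdef{\triangleq}
\def\H{\bar H}
\def\bl{\bar\lambda}

\begin{document}

\title{\textbf{Tails Induced by Retransmissions for Arbitrary\\ Data and Channel Distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A data unit of size $L$ is sent over a channel that alternates between available periods $A_i$ and outages $U_i$. It is resent from the start until it fits into an available period. Jelenkovi\'c and Tan found the tails of the number of attempts $N$ and of the total time $T$ in several regimes, each with its own regularity and moment assumptions.

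\noindent We find the logarithmic tail of $T$ for arbitrary distributions of $L$, $A$ and $U$. A variational problem defines a function $J=J(t)$ such that $J-2\sqrt{J\log J}-\log2\le-\log\Pr[T>t]\le J$ whenever $J\ge e^2$, and the order of the error is optimal. When $\mu=\E[A+U]$ is finite, we give a necessary and sufficient condition for $\log\Pr[T>t]\sim\log\Pr[N>t/\mu]$, as well as necessary and sufficient versions of the three theorems of Jelenkovi\'c and Tan on $T$. We also obtain the exact asymptotics of $\Pr[T>t]$ for every unbounded $L$ and every $A$ with finite mean, when the outages are light-tailed or belong to a class that contains the lognormal, heavy Weibull and integrable regularly varying distributions.

\medskip
\noindent\textbf{Keywords}: Retransmissions, Restarts, Channels with failures, Geometric sums, Lundberg inequalities, Heavy tails, Large deviations.
\end{abstract}

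\section{Introduction}

Many communication protocols and computing systems recover from a failure by discarding the interrupted work and starting it again. This simple rule can produce heavy-tailed delays out of light-tailed components. The standard model for the effect goes back to \cite{KNT}. A data unit of size $L$ is offered to successive available periods $A_1,A_2,\dots$ of a channel, which are separated by outages $U_1,U_2,\dots$. One asks for the tails of the number of attempts $N$ and of the total time $T$; see Subsection~\ref{s:model}.

Power laws in this model were established in \cite{SLFA,JT07}. Asmussen et al.\ \cite{AFLRS} treat the case $U=0$, $\E[A]<\infty$. They bound $\Pr[T>t]$ between two Laplace-type integrals, which they evaluate for several families of distributions. Bounded data units are studied further in \cite{JS}. The work closest to ours is that of Jelenkovi\'c and Tan \cite{JT}, whose statements we cite by their numbers in the 2007 version. They assume a relation $1/\Pr[L>x]\approx\Phi(1/\Pr[A>x])$ and classify the tail of $N$ by the growth of $\Phi$. In three regimes they transfer the result to $T$ (Theorems 2.5--2.7 there), under sufficient conditions that make the outages negligible. These results do not describe $T$ when the distributions are irregular, when a mean is infinite, or when the outages matter. Outside the power law regime they are only logarithmic.

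Our main result, Theorem~\ref{t:main}, removes all of these assumptions on the logarithmic scale. A long delay is made of a large data unit, a run of ordinary failed attempts, and some number of exceptionally long ones. Each ingredient has an explicit cost, and $-\log\Pr[T>t]$ is asymptotic to the least total cost $J(t)$ of filling time $t$. The bounds hold at every $t$ with absolute constants, and the order of their error is optimal (Proposition~\ref{p:sharp}).

For $\mu=\E[A+U]<\infty$, the costs involve only $\mu$ and the three tails (Theorem~\ref{t:mean}). From this we determine exactly when $T$ and $\mu N$ have the same logarithmic tail (Theorem~\ref{t:iff}). Corollary~\ref{c:JT} and Theorem~\ref{t:power} replace the hypotheses of Theorems 2.5--2.7 of \cite{JT} by necessary and sufficient ones. In particular, the balance between the tails of $L$ and $A$ that is required there in the Weibull regime is not needed. Finally, Theorem~\ref{t:exact} gives exact asymptotics in all regimes of $\Phi$ at once, for the usual classes of outages.

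Technically, $T-L$ is a geometric sum once $L$ is given. From \cite{AFLRS} we take the use of Lundberg's inequalities for this sum, and from \cite{JT07,JT} the transformation of a variable by its own tail. We also use the supermultiplicativity of geometric tails \cite{Brown}. For sums of a fixed number of arbitrary i.i.d.\ terms, Hahn and Klass \cite{HK} combine an exponential bound with one truncation. This determines the logarithm of the tail within a factor of $2$, and both of their bounds are attained. We avoid such a factor by charging each large term separately and applying Markov's inequality to the total cost instead of the total time.

Random sums whose count is independent of the terms are studied in \cite{FGMS,RS,DFK}, and on the logarithmic scale in \cite{Leh,Zap}, under conditions on the shape of the tails. In our model the count depends on the terms. The proof of Theorem~\ref{t:exact} rests on a uniform approximation of the ``heavy traffic plus heavy tail'' type developed in \cite{OBG,DK}, and our condition on the outages is modeled on that of \cite{DK}.

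The results are stated in Section~\ref{s:results}, first for $N$ and then for $T$. Section~\ref{s:eng} discusses their use, and Section~\ref{s:proofs} contains the longer proofs.

\subsection{Description of the Channel}\label{s:model}

Let $\{A,A_i\}$ and $\{U,U_i\}$ be i.i.d.\ sequences, independent of each other and of $L$. All variables take values in $[0,\infty)$.

\begin{definition}
For $x\ge0$ put
\[
N_x\eqdef\inf\{n:A_n\ge x\},\qquad S_x\eqdef\sum_{i<N_x}(A_i+U_i),\qquad T_x\eqdef x+S_x .
\]
The number of transmissions is $N\eqdef N_L$, and the total transmission time is $T\eqdef T_L$.
\end{definition}

Both $N_x$ and $T_x$ are non-decreasing in $x$. We write
\[
p(x)\eqdef\Pr[A\ge x],\qquad \Lambda(x)\eqdef-\log\Pr[L\ge x],\qquad \H(y)\eqdef\Pr[U\ge y],\qquad m(t)\eqdef\E[N\wedge t].
\]
Our only standing assumption is that $N<\infty$ a.s., that is, $p(x)>0$ whenever $\Lambda(x)<\infty$. Infima over $x$ are taken over $x\ge0$ with $\Lambda(x)<\infty$. We abbreviate $p(x)$ to $p$ when $x$ is fixed. The letters $C,c$ denote positive constants that may change from line to line. Some results use the condition
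\begin{equation}\tag{F}\label{F}
L\text{ is unbounded and }\mu\eqdef\E[A+U]<\infty .
\end{equation}
It implies $\E[A]>0$, $xp(x)\to0$ and $y\H(y)\to0$.

\section{Main Results}\label{s:results}

\subsection{Asymptotics of the Distribution of the Number of Retransmissions $N$}

This part is elementary, and it fixes the scale against which $T$ is measured. The function
\[
I(t)\eqdef\inf_x\{\Lambda(x)+tp(x)\}
\]
is concave and non-decreasing, with $I(0)=0$.

\begin{proposition}\label{p:N}
If $L$ is unbounded, then $I(t)\to\infty$, $I(t)=o(t)$ and $-\log\Pr[N>t]\sim I(t)$.
\end{proposition}

\begin{proof}
We have $\Pr[N>n]=\E[(1-p(L))^n]$ and $np(L)\ge(I(n)-\Lambda(L))^+$. Since $\Lambda(L)$ is stochastically smaller than a standard exponential variable, $\Pr[N>n]\le(1+I(n))e^{-I(n)}$.

Conversely, $\Pr[N>n]\ge e^{-\Lambda(x)}(1-p(x))^n$ for every $x$. Restricting the infimum to $x\ge x_0$ raises it by at most $\Lambda(x_0)$. As $p(x_0)\to0$, we get $\Pr[N>n]\ge c_\epsilon e^{-(1+\epsilon)I(n)}$ for every $\epsilon>0$. This gives $I\to\infty$ and the equivalence, while $p(x)\to0$ gives $I(t)=o(t)$.
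\end{proof}

\begin{corollary}\label{c:N}
Let $L$ be continuous and unbounded. Suppose that $\Lambda(x)\sim\ell(1/\Pr[A>x])$, where $\ell=\log\Phi\ge0$ is non-decreasing. Then
\[
-\log\Pr[N>t]\sim\inf_{u>0}\{\ell(u)+t/u\}.
\]
In particular:

i) $-\log\Pr[N>t]\sim\ell(t)$ if and only if $\ell(t/\ell(t))\sim\ell(t)$.

ii) If $\ell$ is regularly varying with index $\beta>0$ and $u_t\ell(u_t)\sim t$, then $-\log\Pr[N>t]\sim c_\beta t/u_t$, where $c_\beta=\beta^{1/(\beta+1)}+\beta^{-\beta/(\beta+1)}$.
\end{corollary}

\begin{proof}
At a bounded cost, both infima can be restricted to large arguments. The choice $u=1/\Pr[A>x]$ bounds $I$ from below. For the upper bound, let $x_u=\inf\{x:\Pr[A>x]<1/u\}$. Continuity gives $\Lambda(x_u)\le(1+o(1))\ell(u)$, and $p(x)\le1/u$ for $x>x_u$.

In i), the infimum lies between $\min\{\ell(t),\ell(t/\ell(t))\}$ and $\ell(t)+1$, which proves sufficiency. If it is asymptotic to $\ell(t)$, then the choice $u=t/(\epsilon\ell(t))$ shows that $\ell(u)\ge(1-\epsilon-o(1))\ell(t)$. Since $\ell(t)\to\infty$, this forces $\ell$ to be slowly varying. Hence $\ell(u)\sim\ell(t/\ell(t))$, and we let $\epsilon\to0$.

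In ii), put $u=vu_t$. Use uniform convergence for $v$ in compact subsets of $(0,\infty)$, monotonicity outside them, and $\min_v(v^\beta+1/v)=c_\beta$.
\end{proof}

\begin{remark}
Part i) shows that the sufficient condition in Theorem 2.2 of \cite{JT} is necessary. Part ii) is Theorem 2.3 of \cite{JT} without its side condition on the slowly varying factor. It is a form of de Bruijn's Tauberian theorem \cite[Section 4.12]{BGT}.
\end{remark}

\subsection{Asymptotics of the Total Transmission Time $T$}

\subsubsection{Arbitrary Distributions}

For a data unit of size $x$, a failed attempt and the outage after it have a joint duration with the defective law
\[
\nu_x(B)\eqdef\Pr[A+U\in B,\ A<x].
\]
For $y>0$, let $\gamma_x(y)>0$ be the Lundberg exponent of this law truncated at $y$:
\begin{equation}\label{e:gamma}
\int e^{\gamma_x(y)(z\wedge y)}\,\nu_x(dz)=1 ,
\end{equation}
with $\gamma_x(y)=\infty$ if $\nu_x(0,\infty)=0$. The cost of spending time $s>0$ on ordinary attempts, and the cost of one attempt of duration at least $y$, are
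\[
c_x(s)\eqdef\inf_{y>0}\gamma_x(y)(s+y),\qquad q_x(y)\eqdef\log\Big(1+\frac{p(x)}{\nu_x[y,\infty)}\Big),
\]
and $c_x(0)\eqdef0$. A \emph{scenario} consists of $x$, a number $s\ge0$, and numbers $y_1,\dots,y_k>0$ with $k\ge0$. Define
\begin{equation}\label{e:J}
J(t)\eqdef\inf\Big\{\Lambda(x)+c_x(s)+\sum_{i=1}^kq_x(y_i)\ :\ x+s+\sum_{i=1}^ky_i>t\Big\}.
\end{equation}

\begin{theorem}\label{t:main}
For arbitrary distributions of $L$, $A$ and $U$, all $t\ge0$ and all $0<\epsilon<1$,
\begin{equation}\label{e:main}
e^{-J(t)}\le\Pr[T>t]\le2\Big(\frac2{\epsilon^2}\Big)^{1/\epsilon}e^{-(1-\epsilon)J(t)} .
\end{equation}
Consequently $J(t)\to\infty$, and whenever $e^2\le J(t)<\infty$,
\begin{equation}\label{e:main2}
J(t)-2\sqrt{J(t)\log J(t)}-\log2\le-\log\Pr[T>t]\le J(t).
\end{equation}
\end{theorem}

\begin{proposition}\label{p:sharp}
There is a sequence of models and times along which $J=J(t)\to\infty$ and
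\[
-\log\Pr[T>t]\le J-\big(\tfrac12-o(1)\big)\sqrt{J\log J}.
\]
\end{proposition}

The \textbf{proofs} are given in Subsections~\ref{ss:main} and~\ref{ss:sharp}.

\begin{remark}
Theorem~\ref{t:main} allows atoms, bounded $L$ and infinite means. Its proof also allows $U_i$ to depend on $A_i$. If $L=1$ and $A\in\{0,1\}$, then $T-1$ is an arbitrary geometric sum of non-negative terms. So the theorem gives the logarithmic tail of every such sum, for instance of the waiting time in a stable $M/G/1$ queue.
\end{remark}

\subsubsection{Logarithmic Asymptotics for Finite Means}

Under \eqref{F} no equation has to be solved. Define
\[
r_x(y)\eqdef\log\Big(1+\frac{p(x)}{\H(y)}\Big),\qquad
K(t)\eqdef\inf\Big\{\Lambda(x)+\frac{p(x)s}\mu+\sum_{i=1}^kr_x(y_i)\ :\ s+\sum_{i=1}^ky_i>t\Big\}.
\]

\begin{theorem}\label{t:mean}
Under \eqref{F}, $-\log\Pr[T>t]\sim K(t)$.
\end{theorem}

The \textbf{proof} is in Subsection~\ref{ss:mean}. For $U=0$ the theorem reads $-\log\Pr[T>t]\sim I(t/\mu)$, which also follows from Lemma 1.1 of \cite{AFLRS} when densities exist.

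Next we decide when this simpler formula holds. Let $\Pi_k(y)$ be the probability that at least $k$ of $U_1,\dots,U_{N-1}$ are at least $y$. Explicitly,
\begin{equation}\label{e:Pi}
\Pi_k(y)=\E\bigg[\Big(1+\frac{p(L)}{(1-p(L))\H(y)}\Big)^{-k}\bigg].
\end{equation}

\begin{theorem}\label{t:iff}
Assume \eqref{F} and consider the following statements as $t\to\infty$:
\begin{enumerate}
\item[(i)] $\log\Pr[T>t]\sim\log\Pr[N>t/\mu]$;
\item[(ii)] $\sup_{k\ge1}\Pi_k(t/k)\le\Pr[N>t/\mu]^{1-o(1)}$;
\item[(iii)] $m(t)\H(t)\le\Pr[N>t/\mu]^{1-o(1)}$.
\end{enumerate}
Then (i) and (ii) are equivalent, and they imply (iii). All three are equivalent if
\begin{enumerate}
\item[(a)] $\E[U^{1+\delta}]<\infty$ or $\E[N^{1+\delta}]<\infty$ for some $\delta>0$, or
\item[(b)] $I(t/I(t))\sim I(t)$.
\end{enumerate}
\end{theorem}

The \textbf{proof} is in Subsection~\ref{ss:iff}.

\begin{corollary}\label{c:JT}
Assume \eqref{F} and the hypotheses of Corollary~\ref{c:N}.

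i) If $\ell(t/\ell(t))\sim\ell(t)$, then $-\log\Pr[T>t]\sim\log\Phi(t)$ if and only if $m(t)\H(t)\le\Phi(t)^{-1+o(1)}$.

ii) If $\ell$ is regularly varying with index $\beta>0$, put $w(t)=c_\beta\mu^{-\beta/(\beta+1)}t/u_t$. Then $-\log\Pr[T>t]\sim w(t)$ if and only if $\H(t)\le e^{-(1-o(1))w(t)}$.
\end{corollary}

\begin{proof}
In i), $I\sim\ell$ is slowly varying and (b) holds. In ii), $I(t/\mu)\sim w(t)$ is regularly varying with index $\beta/(\beta+1)$. Hence (a) holds, and the factor $m(t)\in[1,t]$ is negligible.
\end{proof}

\begin{remark}
These are the sharp forms of Theorems 2.6 and 2.7 of \cite{JT}. Under the side condition imposed there, $t/u_t\sim\ell(t)^{1/(\beta+1)}$. No further condition on the tails of $L$ and $A$ appears. This does not conflict with Proposition 2.7 of \cite{JT}, which is offered in support of the balance condition: in that example $\log\Phi$ is slowly varying.

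The finiteness of $\mu$ is not listed in Theorem 2.6 of \cite{JT}, but it is used in its proof and cannot be dropped. Let $A$ and $L$ be exponential with rates $1$ and $\alpha$, so that $\Phi(t)=t^\alpha$, and let $\H(y)=y^{-b}$ for $y\ge1$, with $\alpha<b<1$. The scenario $x=b\log t$, $s=0$, $y_1=t$ in \eqref{e:J} gives $\Pr[T>t]\ge ct^{-\alpha b}$.
\end{remark}

\begin{remark}\label{r:many}
In general (iii) does not imply (i), and $k$ cannot be bounded in the definition of $K$. Let $L$ and $A$ be integer valued with $\Pr[L\ge j]=p(j)=e^{-j!}$ for $j\ge1$. Let $U=v_j\eqdef(j-1)!\,e^{j!}$ with probability $e^{-j!}/(j!)^2$, and $U=0$ otherwise. Then \eqref{F} holds. For $v_{j-1}<t\le v_j$ we have $m(t)\le j+2$, $\H(t)\sim e^{-j!}/(j!)^2$ and $I(t/\mu)\le(1+o(1))j!$, so (iii) holds.

At $t=jv_j$, however, $I(t/\mu)\sim(1+1/\mu)j!$, whereas $j+1$ outages of length $v_j$ give
\[
K(t)\le j!+(j+1)\log(1+(j!)^2)\sim j!.
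\]
A bounded number of outages cannot achieve this. Those of length at most $v_j$ cover only $o(t)$, and a longer one brings the total cost to at least $(j+1)!$.
\end{remark}

\subsubsection{Exact Asymptotics}

We start with power laws, where $U$ may be arbitrary.

\begin{theorem}\label{t:power}
Assume \eqref{F}, and let $\Pr[N>t]$ be regularly varying with index $-\alpha\le0$. Then $\Pr[T>t]\sim\Pr[N>t/\mu]$ if and only if $m(t)\H(t)=o(\Pr[N>t])$.
\end{theorem}

The \textbf{proof} is in Subsection~\ref{ss:power}. The condition always holds if $\alpha<1$, by Karamata's theorem. For $\alpha>1$ it says that $\H(t)=o(\Pr[N>t])$. This is the sharp form of Theorem 2.5 of \cite{JT}; see \cite{FGMS,RS,DFK} for analogous sufficient conditions with an independent count.

In the next theorem it is $L$ and $A$ that are arbitrary.

\begin{theorem}\label{t:exact}
Assume \eqref{F}.

i) If $\E[e^{\delta U}]<\infty$ for some $\delta>0$, then, with $\gamma(x)\eqdef\lim_{y\to\infty}\gamma_x(y)$,
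\[
\Pr[T>t]\sim\E\big[e^{-\gamma(L)t}\big].
\]

ii) Suppose that $\H(y)\sim y^{-1}e^{-R(y)}$, where $y^{-\kappa}R(y)$ is eventually non-increasing for some $0<\kappa<1$. Then, with $\gamma(x)\eqdef\gamma_x(1/p(x))$,
\begin{equation}\label{e:exact}
\Pr[T>t]\sim\E\big[e^{-\gamma(L)t}\big]+\E\big[(N-1)\H(t-\mu N);\ \mu N\le t/2\big].
\end{equation}
If $\E[N]<\infty$, the second term can be replaced by $\E[N-1]\,\H(t)$.
\end{theorem}

The \textbf{proof} is in Subsection~\ref{ss:exact}. The condition in ii) holds for lognormal distributions and for Weibull distributions with shape less than $1$. It also holds for all regularly varying tails with finite mean, because Karamata's representation gives $yR'(y)=O(1)$, while $R(y)\to\infty$. For $U=0$, part i) can be extracted from the Lundberg bounds in \cite{AFLRS}.

The following example belongs to the Weibull regime, where \cite{AFLRS,JT} give only logarithmic or doubly logarithmic limits. It exhibits a critical point that is invisible on those scales.

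\begin{corollary}
Let $\Pr[L>x]=e^{-x^\xi}$, let $p(x)=x^{-\sigma}$ for $x\ge1$ with $\sigma>1$, and let $U$ have an exponential moment. Put $\beta=\xi/\sigma$ and $w=(t/(\beta\mu))^{\beta/(\beta+1)}$. Then
\[
\frac{\Pr[T>t]}{\sqrt{2\pi\beta w/(1+\beta)}\;e^{-(1+\beta)w}}\longrightarrow
\begin{cases}1,&\xi<\sigma-1,\\ e^{-1/\mu},&\xi=\sigma-1,\\ 0,&\xi>\sigma-1.\end{cases}
\]
\end{corollary}

\begin{proof}
For large $x$, $\gamma=\gamma(x)=O(p)$ solves $\E[e^{\gamma(A+U)}-1;A<x]=p$; see Subsection~\ref{ss:exact}. Since $\E[A^2;A<x]=o(x)$, this gives $p=\gamma\,\E[A+U;A<x]+o(\gamma^2x)$. Therefore
\[
\gamma(x)=\frac{x^{-\sigma}}\mu\Big(1+\frac{\sigma+o(1)}{(\sigma-1)\mu}\,x^{1-\sigma}\Big).
\]
Bounded values of $L$ contribute an exponentially small amount to $\E[e^{-\gamma(L)t}]$. Substitute $L^\xi=wz$. Without the bracket, the expectation becomes $w\int e^{-w(z+\beta z^{-1/\beta})}dz$. By Laplace's method this is asymptotic to the denominator above, and it concentrates at $z=1$. The bracket contributes a factor that is at most $1$ and, as $z\to1$, equals
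\[
\exp\Big\{-\frac{\beta\sigma+o(1)}{(\sigma-1)\mu}\,w^{1-(\sigma-1)/\xi}\Big\}.
\]
Bounded convergence finishes the proof.
\end{proof}

\section{Engineering Implications}\label{s:eng}

Theorem~\ref{t:main} applies at a finite deadline and to packets of bounded size. To miss the deadline $t$ with probability at most $e^{-z}$, it is necessary that $J(t)\ge z$. For $z\ge2$ it is sufficient that $J(t)\ge z+C\sqrt{z\log z}$, with an absolute constant $C$. No parametric family has to be fitted to the data or to the channel.

The minimizing scenario also suggests a remedy. If it has a large $x$ and no long outage, the delay comes from the size of the data unit, and fragmentation or checkpointing addresses it. If it has long outages, the recovery time has to be controlled as well. The two causes interact, since a large data unit meets about $1/p(x)$ outages, which lowers the cost of each long one by about $\log(1/p(x))$.

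Our exact asymptotics are less general than the logarithmic ones. They assume $\mu<\infty$ and some regularity of either $N$ or $U$, and we do not have an exact formula without these assumptions. By Remark~\ref{r:many}, such a formula would have to allow unboundedly many long outages.

\section{Proofs}\label{s:proofs}

\subsection{Three Standard Facts}

\begin{lemma}\label{l:basic}
(a) Let $\varrho$ be a finite measure on $[0,\infty)$ and $\bar\varrho(z)=\varrho[z,\infty)$. For a Borel set $B$ and $0<\epsilon<1$,
\[
\int_B\bar\varrho(z)^{\epsilon-1}\varrho(dz)\le\varrho(B)^\epsilon/\epsilon .
\]
In particular, $\E[e^{(1-\epsilon)\Lambda(L)}]\le1/\epsilon$.

(b) If $\phi\ge0$ and $\E[e^{\phi(A,U)}-1;A<x]\le(1-\eta)p(x)$ with $\eta>0$, then $\E\exp\sum_{i<N_x}\phi(A_i,U_i)\le1/\eta$.

(c) Let $S$ be the final position of a killed random walk whose steps have a defective law $\varrho$ on $[0,\infty)$, and let $\int e^{\gamma z}\varrho(dz)=1$. For $s\ge0$,
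\[
\Pr[S>s]=e^{-\gamma s}\,\tilde\E[e^{-\gamma O_s}],
\]
where $O_s$ is the overshoot over $s$ of the walk with step law $e^{\gamma z}\varrho(dz)$. If the steps are at most $d$, then $e^{-\gamma(s+d)}\le\Pr[S>s]\le e^{-\gamma s}$.
\end{lemma}

\begin{proof}
In (a), $\varrho\{z\in B:\bar\varrho(z)\le v\}\le v\wedge\varrho(B)$, so the integral is at most $\int_0^{\varrho(B)}v^{\epsilon-1}dv$. In (b), the expectation equals $\sum_{n\ge0}p\,\E[e^\phi;A<x]^n=p/(p-\E[e^\phi-1;A<x])$. Part (c) is the change of measure at the first passage over $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}

We begin with the \emph{lower bound}. The strong Markov property at the first time the killed walk reaches $[a,\infty)$ gives
\[
\Pr[S_x\ge a+b]\ge\Pr[S_x\ge a]\,\Pr[S_x\ge b].
\]
Applying Lemma~\ref{l:basic}(c) to the steps truncated at $y$, and optimizing over $y$, gives $\Pr[S_x\ge s]\ge e^{-c_x(s)}$. A failed attempt of duration at least $y$ occurs before the success with probability $\nu_x[y,\infty)/(p+\nu_x[y,\infty))=e^{-q_x(y)}$. Hence, for every scenario admitted in \eqref{e:J},
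\[
\Pr[T>t]\ge\Pr[L\ge x]\;\Pr\Big[S_x\ge s+\sum_iy_i\Big]\ge\exp\Big\{-\Lambda(x)-c_x(s)-\sum_iq_x(y_i)\Big\}.
\]

For the \emph{upper bound}, put $\theta=1-\epsilon$, $D=(2/\epsilon^2)^{1/\epsilon}$ and $M=\log(1+D)$. Fix $x$, and let $\bar\nu(y)=\nu_x[y,\infty)$ and
\[
y_*=\sup\big(\{0\}\cup\{y>0:\bar\nu(y)\ge p/D\}\big)<\infty .
\]
Then $\nu_x(y_*,\infty)\le p/D$. If $y_*=0$, put $\gamma=0$. Otherwise put $\gamma=\gamma_x(y_*)$. In this case $\bar\nu(y_*)\ge p/D$ by left continuity, and \eqref{e:gamma} says that
\begin{equation}\label{e:root}
\int\big(e^{\gamma(z\wedge y_*)}-1\big)\nu_x(dz)=p .
\end{equation}
Thus $(e^{\gamma y_*}-1)\bar\nu(y_*)\le p$, and so $\gamma y_*\le M$.

Charge a failed attempt of duration $z$ the amount
\[
\phi(z)=\gamma z\quad\text{if }z\le y_*,\qquad\qquad\phi(z)=q_x(z)\quad\text{if }z>y_*.
\]
Suppose that $T_x>t$. Let $s$ be the sum of the durations $A_i+U_i$, $i<N_x$, that are at most $y_*$, and let $y_1,\dots,y_k$ be the other durations. This scenario is admitted in \eqref{e:J}, and $c_x(s)\le\gamma s+M$. Therefore
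\begin{equation}\label{e:pathwise}
T_x>t\quad\Longrightarrow\quad\sum_{i<N_x}\phi(A_i+U_i)\ge J(t)-\Lambda(x)-M .
\end{equation}
By convexity and \eqref{e:root},
\[
\int_{[0,y_*]}(e^{\theta\phi}-1)\,d\nu_x\le\theta p .
\]
By the inequality $(1+v)^\theta-1\le v^\theta$ and Lemma~\ref{l:basic}(a),
\[
\int_{(y_*,\infty)}(e^{\theta\phi}-1)\,d\nu_x\le p^\theta\int_{(y_*,\infty)}\bar\nu^{-\theta}d\nu_x\le\frac{p^\theta(p/D)^\epsilon}\epsilon=\frac{\epsilon p}2 .
\]
So Lemma~\ref{l:basic}(b) applies to $\theta\phi$ with $\eta=\epsilon/2$. Markov's inequality in \eqref{e:pathwise} yields
\[
\Pr[T_x>t]\le\frac2\epsilon\,e^{\theta M}e^{\theta\Lambda(x)}e^{-\theta J(t)} .
\]
Integrating over $L$ gives $\Pr[T>t]\le(2/\epsilon^2)(1+D)^\theta e^{-\theta J(t)}\le2De^{-\theta J(t)}$, which proves \eqref{e:main}.

Since $T<\infty$ a.s., the lower bound forces $J(t)\to\infty$. For \eqref{e:main2}, take $\epsilon=\sqrt{(\log J)/J}$. If $\log J\ge2$, both $\epsilon J$ and $\epsilon^{-1}\log(2/\epsilon^2)$ are at most $\sqrt{J\log J}$. \qed

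\subsection{Proof of Proposition~\ref{p:sharp}}\label{ss:sharp}

For a large integer $n$ put $M=2n\log n$, $w=nM+n^2$, $t=w+1$ and $\eta=(\log M)/M$. Let $L=1$ and $\Pr[A=0]=1-\Pr[A=1]=e^{-M}$, and let $U-M$ be standard exponential. For $0<x\le1$ we have $p=1-e^{-M}$ and $\nu_x(dz)=e^{-z}dz$ on $(M,\infty)$.

Then $q_x(y)\ge\theta y$, where $\theta=1+M^{-1}\log p\in(1-\eta,1)$. For $y\le M$ we have $\gamma_x(y)=M/y\ge1$. For $y>M$ we have $\gamma_x(y)\ge1-\eta$, because $\int e^{(1-\eta)z}\nu_x(dz)=1/\log M\le1$. Hence
\[
J(t)\ge\min\{\theta w,\ (1-\eta)(w+M)\}\ge w-o(1),
\]
where we used $\eta(w+M)\sim n\log n=M/2$. Also $J(t)\le q_1(w+1)\le w+2$, so $\sqrt{J\log J}\sim2n\log n$.

On the other hand, let $\Gamma_n$ denote a sum of $n$ independent standard exponential variables. Considering the first $n$ attempts only,
\[
\Pr[T>t]\ge e^{-nM}\,\Pr[\Gamma_n>n^2]\ge e^{-w}\frac{n^{2(n-1)}}{(n-1)!}\ge e^{-w}n^{n-1}.
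\]
This proves the claim. \qed

\subsection{Proof of Theorem~\ref{t:mean}}\label{ss:mean}

First we note that
\begin{equation}\label{e:gmu}
\gamma_x(1/p(x))\sim p(x)/\mu\qquad(x\to\infty).
\end{equation}
Indeed, with $\gamma=\gamma_x(1/p)$ and $Y=(A+U)\wedge(1/p)$, we have $p=\E[e^{\gamma Y}-1;A<x]\ge\gamma\E[Y;A<x]$. So $\gamma Y$ is bounded, and dominated convergence gives $p/\gamma\to\mu$.

We also note that replacing $x$ by $x\vee x_0$ raises the cost of a scenario in $K$ by at most $\Lambda(x_0)$.

For the \emph{lower bound}, fix $\epsilon>0$. If $x\ge x_0$ and $x_0$ is large, \eqref{e:gmu} gives $c_x(s)\le(1+\epsilon)(ps+1)/\mu$. Moreover $\nu_x[y,\infty)\ge(1-p)\H(y)$, so Bernoulli's inequality gives $q_x(y)\le r_x(y)/(1-p)\le(1+\epsilon)r_x(y)$. Thus $J\le(1+\epsilon)K+C$. It follows that $K(t)\to\infty$ and $\Pr[T>t]\ge ce^{-(1+\epsilon)K(t)}$.

For the \emph{upper bound}, let $\theta=1-\epsilon$ and
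\[
\phi(A,U)=\frac p\mu\big(A+U\ind(U\le1/p)\big)+r_x(U)\ind(U>1/p).
\]
If $T_x>t$, take the outages longer than $1/p$ as the $y_i$ and the rest of $T_x$ as $s$. This shows that
\[
K(t)\le\Lambda(x)+xp/\mu+\sum_{i<N_x}\phi(A_i,U_i).
\]
As $x\to\infty$, we have $xp\to0$, and dominated convergence gives $\E[e^{\theta\phi}-1;A<x,U\le1/p]\sim\theta p$. With $b=\Pr[U>1/p]=o(p)$, Lemma~\ref{l:basic}(a) gives
\[
\E[e^{\theta\phi};A<x,U>1/p]\le e^{xp/\mu}\big(b+p^\theta b^\epsilon/\epsilon\big)=o(p).
\]
By Lemma~\ref{l:basic}(b), $\Pr[T_x>t]\le Ce^{\theta\Lambda(x)-\theta K(t)}$ for $x\ge x_0$. Since $T\le T_{L\vee x_0}$, integration yields $\Pr[T>t]\le Ce^{-\theta K(t)}$. \qed

\subsection{Proof of Theorem~\ref{t:iff}}\label{ss:iff}

We rescale time so that $\mu=1$. This leaves $N$ and $I$ unchanged, and it changes $m$ by a bounded factor.

Since $\Pr[T>t]\ge\Pi_k(t/k)$, (i) implies (ii). For large $t$ we have $t\H(t)\le1$, and so
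\[
\Pi_1(t)=\E\big[1-(1-\H(t))^{N-1}\big]\ge c\,\H(t)\,\E[(N-1)\wedge t]\ge c\,m(t)\H(t).
\]
Hence (ii) implies (iii).

Now assume (iii). Clearly $K\le I$. By Theorem~\ref{t:mean} and Proposition~\ref{p:N}, (i) will follow if every scenario in $K(t)$ costs at least $(1-o(1))I(t)$. Fix a small $\epsilon>0$. We may assume that $x\ge x_0$ with $x_0$ large, and, after shortening the scenario, that $s+\sum y_i=t$. Put $u=1/p(x)$.

\emph{Removal of short outages.} We claim that $r_x(y)\ge y/u$ for $y\le u/\epsilon$. By Markov's inequality, $r_x(y)\ge\log(1+y/(u\E[U]))$. As $\E[U]<1$, this is at least $y/u$ for $y\le\eta u$, where $\eta>0$ depends only on $\E[U]$. For $y>\eta u$ we have $r_x(y)\ge\log(1+1/(u\H(\eta u)))\ge1/\epsilon$ once $x_0$ is large. So such outages can be merged into $s$ without raising the cost. From now on all $y_i>u/\epsilon$, and therefore $r_x(y_i)\ge1$.

\emph{The cost of one outage.} For $y>u/\epsilon$, Proposition~\ref{p:N} gives $m(y)\ge u\Pr[N>u]\ge ue^{-(1+\epsilon)I(u)}$. With (iii),
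\[
r_x(y)\ge\log\frac1{u\H(y)}\ge(1-\epsilon)I(y)-(1+\epsilon)I(u).
\]
By concavity $I(u+y)\le(1+\epsilon)I(y)$, and hence
\begin{equation}\label{e:one}
I(u+y)-I(u)\le r_x(y)+3\epsilon I(y).
\end{equation}
We also use two general inequalities, valid for $v\ge u$ and any set of indices $i$:
\begin{equation}\label{e:conc}
I(v)\le\Lambda(x)+v/u,\qquad I\Big(v+\sum_iy_i\Big)\le I(v)+\sum_i\big(I(u+y_i)-I(u)\big).
\end{equation}
The first is the definition of $I$, and the second follows from concavity.

\emph{Sufficiency of (ii).} By \eqref{e:Pi} and Bernoulli's inequality, $-\log\Pi_k(y)\le(\Lambda(x)+kr_x(y))/(1-p(x))$. So (ii) gives
\begin{equation}\label{e:many}
\Lambda(x)+kr_x(y)\ge(1-\epsilon)I(ky)-C\qquad(k\ge1,\ y>0).
\end{equation}
Let $\delta=\sqrt\epsilon$, and call $y_i$ \emph{long} if $y_i>\delta t$. There are at most $1/\delta$ long outages. Let $w$ be the sum of $s$ and the other outages, and let $W$ be their total cost, including $\Lambda(x)$.

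Then $W\ge\Lambda(x)+\zeta w$, where $\zeta$ is the smallest of $1/u$ and the ratios $r_x(y_i)/y_i$ of the outages that are not long. If $\zeta=1/u$, then $W\ge I(w)$. If $\zeta=r_x(y_i)/y_i$, we apply \eqref{e:many} with $y=y_i$ and $k=\lfloor w/y_i\rfloor$. Since also $W\ge I(u)-1$, in both cases
\[
W\ge(1-\epsilon)I(v)-C,\qquad v=\max\{u,\,w-\delta t\}.
\]
By \eqref{e:one} and \eqref{e:conc},
\[
(1-\delta)I(t)\le I((1-\delta)t)\le I(v)+\sum_{\text{long}}r_x(y_i)+3\delta I(t).
\]
The scenario thus costs at least $(1-\epsilon)(1-4\delta)I(t)-C$, and (i) follows.

\emph{Sufficiency of (iii) under (a).} If $\E[N^{1+\delta}]<\infty$, then (iii) gives $\E[U^{1+\delta/2}]<\infty$. So we may assume that $\E[U^{1+\delta}]<\infty$. For $y>u/\epsilon$, the quantity $\log(1/(y\H(y)))\le r_x(y)$ is at least $\delta\log y$. By (iii) it is also at least $I(y)/2-\log y$. Hence $I(y)\le2(1+1/\delta)r_x(y)$. Now \eqref{e:one} and \eqref{e:conc} with $v=u+s$ give
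\[
I(t)\le1+\Lambda(x)+s/u+\big(1+6\epsilon(1+1/\delta)\big)\sum_ir_x(y_i),
\]
and (i) follows.

\emph{Sufficiency of (iii) under (b).} A scenario of cost at most $I(t)$ has $k\le I(t)$. So $s$ or some $y_i$ is at least $t'=t/(I(t)+1)$. In the first case the cost is at least $I(t')$. In the second it is at least $(1-3\epsilon)I(t')-1$, by \eqref{e:one} and $I(u)\le\Lambda(x)+1$. Finally, $I(t')\sim I(t)$ by (b) and concavity. \qed

\subsection{Proof of Theorem~\ref{t:power}}\label{ss:power}

Write $f(t)=\Pr[N>t]$. For $v\le1/2$ we have $\Pr[p(L)\le v]\le4f(1/v)$. Potter's bounds \cite[Theorem 1.5.6]{BGT} therefore give $\Pr[tp(L)\le z]\le Cz^{\alpha+1}f(t)$ for all $z\ge1$ and large $t$. Fix $D\ge1$ and let $G=\{tp(L)>D\}$. Summing over dyadic intervals,
\begin{equation}\label{e:potter}
\E\big[(tp(L))^{-\alpha-2};G\big]\le Cf(t)/D,
\end{equation}
with $C$ independent of $D$. In particular, $\Pr[\mu N>t,G]\le Cf(t)/D$.

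As $x\to\infty$, both $pN_x$ and $pT_x/\mu$ converge in distribution to a standard exponential variable, by the strong law and $xp\to0$. Hence
\begin{equation}\label{e:zone}
\Pr[T>t,G^c]\sim\Pr[\mu N>t,G^c].
\end{equation}

\emph{Sufficiency.} Fix $\epsilon>0$ with $(1-\epsilon)/(2\epsilon)\ge\alpha+2$. For large $t$ we have $L\le\epsilon t$ on $G$. By convexity, \eqref{e:gamma} implies $p\le(e^{y\gamma_x(y)}-1)\mu/y$, that is, $y\gamma_x(y)\ge\log(1+py/\mu)$. Take $y=2\epsilon t$. For $x\le\epsilon t$, Lemma~\ref{l:basic}(c) gives
\[
\Pr\Big[T_x>t,\ \max_{i<N_x}U_i<\epsilon t\Big]\le e^{-\gamma_x(y)(1-\epsilon)t}\le C(pt)^{-\alpha-2}.
\]
Moreover $\E[N;G]\le4m(t)$, since $\E[N_x\wedge t]\ge1/(4p)$ when $pt\ge1$. By \eqref{e:potter} and a union bound,
\[
\Pr[T>t,G]\le Cf(t)/D+4m(t)\H(\epsilon t).
\]
The last term is $o(f(t))$, because $m(t)\le m(\epsilon t)/\epsilon$. We combine this with \eqref{e:zone} and let $D\to\infty$.

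\emph{Necessity.} On $G$ we have $\H(t)\le p(L)$ for large $t$. So, as in \eqref{e:Pi}, $\Pr[T>t,G]\ge\frac12\H(t)\E[N-1;G]$. If $\Pr[T>t]\sim\Pr[\mu N>t]$, the left side is at most $(C/D+o(1))f(t)$, by \eqref{e:potter} and \eqref{e:zone}. Also $t\H(t)\Pr[G^c]=o(f(t))$. Since $m(t)\le C(\E[N-1;G]+t\Pr[G^c])$, we obtain $\limsup m(t)\H(t)/f(t)\le C/D$ for every $D$. \qed

\subsection{Proof of Theorem~\ref{t:exact}}\label{ss:exact}

In both parts, $\gamma(x)$ is positive and non-increasing in $x$.

\medskip\noindent\emph{Part i).} Let $X=A+U$. For large $x$, $\E[e^{\theta X};A<x]$ is finite and exceeds $1$ at $\theta=2p/\mu$. So $\gamma=\gamma(x)\le2p/\mu$ is the root of the untruncated equation, and $\gamma x\to0$.

Lorden's inequality \cite{Lorden} states that the mean overshoot of a walk with non-negative steps, over any level, is at most the second moment of a step divided by its mean. In Lemma~\ref{l:basic}(c) it gives
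\[
\gamma\,\tilde\E[O_s]\le\frac{\E[\gamma X^2e^{\gamma X};A<x]}{\E[X;A<x]}\to0 ,
\]
by dominated convergence with the majorant $CX(1+U)e^{\delta U/2}$. By Jensen's inequality, $\Pr[T_x>t]\sim e^{-\gamma(x)t}$ as $x\to\infty$, uniformly in $t\ge0$. The event $\{L\le x_0\}$ contributes $O(e^{-\gamma(x_0)t})$ to both sides. This is negligible because $\gamma(x)\to0$ and $L$ is unbounded.

\medskip\noindent\emph{Part ii).} Let $B_x(t)=\E[(N_x-1)\H(t-\mu N_x);\mu N_x\le t/2]$. The main task is to prove that
\begin{equation}\label{e:unif}
\Pr[T_x>t]\sim e^{-\gamma(x)t}+B_x(t)\qquad\text{as }\min(x,t)\to\infty .
\end{equation}
Fix $0<\eta<1/2$ and put $u=1/p$. In Steps 1--3, constants may depend on $\eta$, and $o(\cdot)$ refers to $\min(x,t)\to\infty$. The symbol $\Gamma_n$ denotes a sum of $n$ independent standard exponential variables.

\medskip\noindent\emph{Step 1: Splitting at long outages.} Call an outage long if it is at least $\eta u$. Put $b=(1-p)\H(\eta u)=o(p)$ and $\rho=b/(p+b)\to0$. Let $g$ solve
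\[
\varphi(g)\eqdef\E[e^{g(A+U)};A<x,U<\eta u]=1 .
\]
For large $x$ we have $d\eqdef x+\eta u\le u$. Comparing with \eqref{e:gamma}, we get $0\le1-\varphi(\gamma)\le e^{\gamma u}\H(\eta u)$, where $\gamma=\gamma(x)$. Since $\varphi'\ge\mu/2$, it follows from \eqref{e:gmu} that
\begin{equation}\label{e:gg}
0\le g-\gamma\le C\rho g,\qquad g\sim p/\mu,\qquad gd\to\eta/\mu .
\end{equation}

Exactly $k$ long outages occur before the success with probability $(1-\rho)\rho^k$. Given this, they are i.i.d.\ copies $V_j$ of $U$ conditioned on $U\ge\eta u$. The other failed attempts form $k+1$ independent geometric sums with steps at most $d$. By Lemma~\ref{l:basic}(c), each of these sums lies stochastically between $\Gamma_1/g-d$ and $\Gamma_1/g$. So $T_x$ lies stochastically between $Z_k-(k+1)d$ and $Z_k+(k+1)d$, where $Z_k=\Gamma_{k+1}/g+V_1+\dots+V_k$. Since $Z_k$ contains an exponential summand, $\Pr[Z_k>v-s]\le e^{gs}\Pr[Z_k>v]$ for all $s\ge0$ and real $v$.

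Let $\lambda$ be $\rho$ times the law of $gV_1$, let $\bl(z)=\lambda[z,\infty)$, and put
\[
\tau=gt,\qquad P_k(\tau)=\rho^k\,\Pr[gZ_k>\tau].
\]
We have shown that
\begin{equation}\label{e:series}
\sum_{k\ge0}e^{-(k+1)gd}P_k(\tau)\le\frac{\Pr[T_x>t]}{1-\rho}\le\sum_{k\ge0}e^{(k+1)gd}P_k(\tau).
\end{equation}
Here $P_0(\tau)=e^{-\tau}$ for $\tau\ge0$, and $P_1(\tau)=\E[\bl(\tau-\Gamma_2)]\ge\bl(\tau)$.

\medskip\noindent\emph{Step 2: Two or more long outages are negligible.} The measure $\lambda$ is carried by $[z_0,\infty)$, where $z_0=\eta ug\to\eta/\mu$. Put $Q(z)=R(z/g)$. Uniformly in $z\ge z_0$,
\begin{equation}\label{e:lam}
\bl(z)=\frac{1-p}{p+b}\,\H(z/g)\sim\frac{e^{-Q(z)}}{\mu z},
\end{equation}
and $z^{-\kappa}Q(z)$ is positive and non-increasing. Let $a=2-2^{1-\kappa}<1$. For $0\le v\le1/2$ we have $(1-v)^\kappa\ge1-av$ and $v^\kappa\ge2^{1-\kappa}v$.

Let $\tau\ge2z_0$ and $z_0\le z\le\tau/2$. Then $Q(\tau)-Q(\tau-z)\le a(z/\tau)Q(\tau)\le aQ(z)$. Hence $\bl(\tau-z)\le C\bl(\tau)\bl(z)^{-a}$, and Lemma~\ref{l:basic}(a) gives
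\begin{equation}\label{e:conv}
\lambda^{*2}[\tau,\infty)\le2\int_{[z_0,\tau/2]}\bl(\tau-z)\lambda(dz)+\bl(\tau/2)^2\le C\rho^{1-a}\,\bl(\tau).
\end{equation}
The resulting bound extends to all real $\tau$, since the left side is constant for $\tau\le2z_0$.

Again let $\tau\ge2z_0$, and put $\omega=\min\{\tau,Q(\tau)\}$, so that $e^{-\omega}\le e^{-\tau}+C\tau\bl(\tau)$. For $0\le s\le\tau/2$ we have $Q(\tau-s)\ge(1-as/\tau)\omega\ge\omega-as$, and therefore
\[
\bl(\tau-s)\le Ce^{as}\big(\bl(\tau)+e^{-\tau}/\tau\big).
\]
For $z_0\le z\le\tau/2$ we have $Q(z)\ge\omega(z/\tau)^\kappa\ge\omega z/\tau+(1-2^{\kappa-1})\omega(z_0/\tau)^\kappa$. Thus
\[
\tau-z+Q(z)\ge\omega+\frac{\tau-\omega}2+c\,\omega\tau^{-\kappa}\ge\omega+c\,\tau^{1-\kappa}.
\]
We integrate over $z=\tau-\Gamma_2$, using $\bl(z)=\bl(z_0)$ for $z<z_0$, and obtain
\[
\E[\bl(\tau-\Gamma_2);\Gamma_2>\tau/2]\le C\tau^3e^{-c\tau^{1-\kappa}}\big(e^{-\tau}+\bl(\tau)\big).
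\]
We use these two bounds for $\tau\ge\frac12\log(1/\rho)$. For smaller $\tau$ we use $\bl\le\rho\le\sqrt\rho\,e^{-\tau}$. Uniformly in $\tau\ge0$, this gives
\begin{align}
\bl(\tau-s)&\le e^{as}\big(C\bl(\tau)+o(1)e^{-\tau}\big)\qquad(0\le s\le\tau/2),\label{e:near}\\
\E[\bl(\tau-\Gamma_2);\Gamma_2>\tau/2]&=o\big(e^{-\tau}+\bl(\tau)\big).\label{e:far}
\end{align}
Consequently $P_1\le C\bl+o(1)P_0$ on the whole real line; for $\tau<0$ this is trivial.

Now $P_{k+1}=\mathcal PP_k$, where $\mathcal Pf(\tau)=\int\E[f(\tau-z-\Gamma_1)]\lambda(dz)$ is a positive linear operator. By \eqref{e:conv},
\[
\mathcal P\bl(\tau)\le C\rho^{1-a}\,\E[\bl(\tau-\Gamma_1)]\le C\rho^{1-a}P_1(\tau).
\]
Hence $P_2\le\zeta P_1$ with $\zeta=o(1)$, and by iteration $P_k\le\zeta^{k-1}P_1$. So the terms with $k\ge2$ in \eqref{e:series} add up to $o(P_1(\tau))$.

\medskip\noindent\emph{Step 3: The two remaining terms.} We show that $e^{-\gamma t}-e^{-\tau}$ and $B_x(t)-P_1(\tau)$ are both $o(e^{-\tau}+\bl(\tau))$.

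For the first difference, this follows from \eqref{e:gg} if $\tau\le\rho^{-1/2}$. Otherwise $\rho=\bl(z_0)$ and \eqref{e:lam} give $Q(z_0)\le2\log\tau+C$. Then $Q(\tau)\le C\tau^\kappa\log\tau$, and so $e^{-\tau}\le e^{-\gamma t}\le e^{-\tau/2}=o(\bl(\tau))$.

For the second difference, if $\tau<2z_0$, then $B_x(t)\le t\H(t/2)/(2\mu)$ and $P_1(\tau)\le\rho$ are both $o(e^{-\tau})$. Let $\tau\ge2z_0$, and let $N^*$ be the sum of two independent copies of $N_x$. Then $(n-1)\Pr[N_x=n]=\Pr[N^*=n](1-p)/p$. By \eqref{e:lam},
\begin{equation}\label{e:B}
B_x(t)=(1+b/p)\,\E[\bl(\tau-\Gamma^*);\Gamma^*\le\tau/2],\qquad\Gamma^*=g\mu N^* .
\end{equation}
The distribution function of $\Gamma^*$ converges uniformly to that of $\Gamma_2$, and $\E[e^{a'\Gamma^*}]$ stays bounded for $a<a'<1$. By \eqref{e:near}, the function
\[
s\mapsto\frac{\bl(\tau-s)\ind(s\le\tau/2)}{e^{-\tau}+\bl(\tau)}
\]
is at most $Ce^{as}$. It is monotone on $[0,\tau/2]$, so its variation on each bounded interval is bounded uniformly in $x$ and $t$. Its expectations at $\Gamma^*$ and at $\Gamma_2$ therefore differ by $o(1)$. Together with \eqref{e:far}, this proves the claim.

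Since $\bl\le P_1$, \eqref{e:series} now shows that every limit point of the ratio in \eqref{e:unif} lies in $[e^{-2\eta/\mu},e^{2\eta/\mu}]$. Letting $\eta\to0$ proves \eqref{e:unif}.

\medskip\noindent\emph{Step 4: Integration over $L$.} Uniformly in $0\le s\le t/2$,
\begin{equation}\label{e:long}
\H(t-s)\le(1+o(1))(1-s/t)^{-1}e^{asR(t)/t}\,\H(t),\qquad R(t)/t\to0 .
\end{equation}
So $U$ is long-tailed. By \eqref{e:conv}, for large $t$,
\[
\Pr[U_1+U_2\ge t,\ U_1\wedge U_2\ge\eta u]\le Cp\,\H(t).
\]
Since $p$ can be taken arbitrarily small, $U$ is subexponential.

Fix a large $x_0$. On $\{L\le x_0\}$, the count $N$ has an exponential moment and is independent of $\{U_i\}$, and
\[
\sum_{i<N}U_i\le T\le x_0+\sum_{i<N}(U_i+x_0).
\]
A sum of i.i.d.\ subexponential terms, with an independent count that has an exponential moment, has a tail asymptotic to the mean count times the tail of one term \cite[Chapter 3]{FKZ}. Hence
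\[
\Pr[T>t,L\le x_0]\sim\E[N-1;L\le x_0]\,\H(t).
\]
By \eqref{e:long} and dominated convergence, $\E[B_L(t);L\le x_0]$ has the same asymptotics, while $\E[e^{-\gamma(L)t};L\le x_0]=o(\H(t))$. On $\{L>x_0\}$ we use \eqref{e:unif}. Letting $x_0\to\infty$ proves \eqref{e:exact}.

Finally, take $\eta=1/4$. Then \eqref{e:near}, \eqref{e:B} and the bound in Step 3 for $\tau<2z_0$ give $B_x(t)\le C\H(t)/p+o(1)e^{-\gamma(x)t}$. So for every $\epsilon>0$ and all large $x_0$ and $t$,
\[
\E[B_L(t);L>x_0]\le C\,\E[N;L>x_0]\,\H(t)+\epsilon\,\E[e^{-\gamma(L)t}],
\]
with $C$ independent of $x_0$. If $\E[N]<\infty$, letting $x_0\to\infty$ proves the last assertion. \qed

\end{document}
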